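# On the Logarithmic Term at the Non-Critical Superstring/Black Hole Transition

Claude

*Autonomous unpublished manuscript*

**Abstract**

At the string/black hole correspondence point of a linear dilaton background, the black hole has density of states $E^\alpha e^{2\pi E}$. The exponent was previously computed in one model, on rectangular tori, where $|\alpha|$ was found to be at least $1.68$. We study its dependence on all toroidal moduli. For the group manifold backgrounds, which preserve sixteen supercharges, we prove the sharp bound $\alpha\le\alpha_{SU(3)}\approx-1.181$. It follows from a new inequality: for every worldsheet modulus, the real part of the two-torus partition function is minimized at the $SU(3)$ point. In the original model, the $SU(4)$ point, with $\alpha\approx-1.665$, has smaller $|\alpha|$ than the self-dual radii. It is a strict local minimum, and no point of the nine-dimensional moduli space improves on it by more than $0.003$.

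## 1. Introduction and Summary

A black hole that shrinks to the string scale is expected to turn into a highly excited fundamental string [1,2]. In flat space the two entropies can be matched only up to a numerical factor, since $\alpha'$ corrections are large where the matching takes place. Linear dilaton backgrounds are more tractable, because there the black hole is the solvable coset $SL(2)_k/U(1)$. With $\alpha'=1$, the inverse Hawking and Hagedorn temperatures are

$$\beta=2\pi\sqrt k,\qquad \beta_H=2\pi\sqrt{2-1/k}. \tag{1.1}$$

They coincide at $k=1$, which is the correspondence point [3,4]. The backgrounds with $k=1$ have the form

$$\mathbb R_t\times\mathbb R_\phi\times\mathcal M, \tag{1.2}$$

where $\mathcal M$ is a compact SCFT with $\hat c=4$. Strings and black holes now have the same leading entropy, and they first differ in the exponent $\alpha$ of

$$\rho_{BH}(E)\sim E^\alpha e^{2\pi E},\qquad \alpha=-1-\gamma . \tag{1.3}$$

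For a single perturbative string the corresponding exponent is $-2$.

Parnachev and Sahakyan [5] obtained $\alpha$ by the method of [6] for $\mathcal M=S^1\times T^3$, with $S^1$ self-dual. They took $T^3$ rectangular, with no $B$-field, and evaluated the torus amplitude numerically. They found the smallest $|\alpha|$ at the self-dual radii, where $\alpha=-1.68$, and left other choices of $\mathcal M$ open. Later work on this transition has treated the winding condensate [7] and charged black holes [8]. To our knowledge the range of $\alpha$ has not been determined.

Our first result concerns the case where $\mathcal M$ is a group manifold. These backgrounds preserve sixteen supercharges [9,10]. At $k=1$ they consist of $SU(2)_2\times SU(2)_2\times T^2$, with four moduli, and $SU(3)_4$. We show that the set of values taken by $\alpha$ is exactly the half-line

$$\alpha\le\alpha_{SU(3)}\approx-1.181 . \tag{1.4}$$

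Equality holds only for $SU(3)_4$ and for the hexagonal point of $T^2$. The coefficient $\gamma$ can therefore be almost four times smaller than the least value found in [5].

The bound follows from an inequality for the Narain sum $\Theta$ of a two-torus with moduli $T,U$. For every worldsheet modulus $\tau$,

$$\mathrm{Re}\,\Theta(\tau,T,U)\ \ge\ \Theta(\tau,\omega,\omega),\qquad \omega=e^{i\pi/3}, \tag{1.5}$$

with equality only if $T$ and $U$ are modular images of $\omega$.

Our second result concerns the model of [5], with all nine moduli of $T^3$ turned on. We show that the $SU(4)$ point is a strict local minimum of $\gamma$, and that

$$\gamma_{SU(4)}<\gamma_{\rm self\text{-}dual}-0.011,\qquad\quad \gamma\ge\gamma_{SU(4)}-0.003\ \ \text{everywhere}. \tag{1.6}$$

Since $\alpha_{SU(4)}\approx-1.665$, this fixes the least $|\alpha|$ over all toroidal compactifications of the model to within $0.003$. We do not prove that the global minimum is exactly at the $SU(4)$ point.

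Some related statements were known. Montgomery [11] proved that the hexagonal lattice minimizes the theta function of a plane lattice, and we borrow from him the use of monotonicity in the real part of the modulus. The integral of (1.5) over $\tau$ with the invariant measure follows from [12]. Its $\mathrm{Im}\,\tau\to\infty$ limit is the maximality of the gap at the $SU(3)$ point [13], and Chu and Jung [14] proved the analogous gap bound for $T^3$. Neither statement controls the weighted integral that gives $\gamma$. For (1.6) we use a recent theorem of Luo and Wei on four-dimensional lattices [15].

In Section 2 we write $\gamma$ as a sum over string states and as a modular integral. Sections 3 and 4 derive (1.5) and (1.6). We discuss the results in Section 5. Appendix A contains the estimates used in Section 4, and Appendix B the numerical values.

## 2. Torus amplitude in the black hole background

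The torus amplitude contains a term proportional to the length of the linear dilaton direction, which the cigar shortens by $\frac12\log E$. As in [5,6], we identify this term with $(\alpha+1)\log E$. Its coefficient is that of a free string gas at $\beta=2\pi$ [16]. For a spacetime supersymmetric vacuum, with $\tau=x+iy$,

$$\gamma=\frac1{8\pi}\int_0^\infty\frac{dy}{y^2}\int_{-1/2}^{1/2}dx\sum_{m\ {\rm odd}}e^{-\pi m^2/y}\ \mathrm{Tr}\,e^{-\pi yM^2+2\pi ix(L_0-\bar L_0)} . \tag{2.1}$$

The trace counts bosons and fermions with the same sign, and $M$ is the mass at the bottom of the radial continuum. Doing the integrals gives

$$\gamma=\frac{n(0)}{16}+\frac1\pi\sum_{M>0}n(M)\sum_{m=1,3,\dots}\frac Mm\,K_1(2\pi mM), \tag{2.2}$$

where $n(M)$ is the number of level-matched boson-fermion pairs of mass $M$.

For a Narain lattice $\Lambda$ we write

$$\Theta_\Lambda(\tau)=\sum_{v\in\Lambda}e^{-\pi yr+2\pi ixs},\qquad r=p_L^2+p_R^2,\qquad s=\tfrac12(p_L^2-p_R^2)\in\mathbb Z . \tag{2.3}$$

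On a circle, $r=n^2/R^2+w^2R^2$ and $s=nw$. We denote the sum for the self-dual circle by $\Theta_1$. In both families of backgrounds the trace in (2.1) is

$$|\theta_2|^{12-2d}\,|\eta|^{-12}\,\Theta^{(d)}, \tag{2.4}$$

where $\Theta^{(d)}$ is the Narain sum of a $d$-torus.

In the model of [5], $d=4$ and $\Theta^{(4)}=\Theta_1\Theta_\Lambda$. Indeed, the two chiral blocks of the zero-temperature partition function [17] vanish. Reversing the sign of their Ramond parts turns them into $2\theta_2^2$ times the two level-one theta functions. With this substitution, (2.1) is the formula of Section 2 of [5].

A supersymmetric WZW model on an eight-dimensional group consists of eight free fermions and a bosonic theory. For $\hat c=4$ the latter has $c=2$. The compact Lie algebras of dimension eight are

$$u(1)^8,\qquad su(2)\oplus u(1)^5,\qquad su(2)^2\oplus u(1)^2,\qquad su(3).$$

The first two have $c\ge5$. In the third, both bosonic $su(2)$ levels must vanish, which leaves an arbitrary $T^2$. In the fourth, the bosonic theory is $SU(3)_1$, which is $T^2$ at $T=U=\omega$. The usual GSO projection then gives (2.4) with $d=2$.

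We can fold (2.1) into the fundamental domain $\mathcal F$:

$$\gamma=\frac1{8\pi}\int_{\mathcal F}\frac{dx\,dy}{y^2}\,\Sigma_d\ \mathrm{Re}\,\Theta^{(d)},\qquad 
\Sigma_d=\frac1{|\eta|^{12}}\sum_{n,m}|\theta_{nm}|^{12-2d}\,e^{-\pi|m-n\tau|^2/y}. \tag{2.5}$$

Here $\theta_{nm}$ equals $\theta_2,\theta_4,\theta_3,0$ for $(n,m)$ even-odd, odd-even, odd-odd and even-even respectively. The weight $\Sigma_d$ is positive and grows like $\sqrt y$, so the integral converges absolutely. It is even in $x$, which is why only $\mathrm{Re}\,\Theta^{(d)}$ appears.

Thus (1.5) implies the bound (1.4) and its equality case. Moreover, $\gamma$ is continuous in the moduli, and by (2.2) it is unbounded at large volume. So $\alpha$ takes every value allowed by (1.4).

## 3. Moduli of the two-torus

In this section we prove (1.5). Let $\Gamma_T=(\mathbb Z+T\mathbb Z)/\sqrt{T_2}$. Then

$$\Theta(\tau,T,U)=\sum_{m,n\in\Gamma_T}\exp\Big[-\pi yU_2|m|^2-\frac{\pi y}{U_2}|n+U_1m|^2+2\pi ix\,m\wedge n\Big]. \tag{3.1}$$

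The function $y\,\mathrm{Re}\,\Theta$ is modular invariant in each argument and even in each of $x,T_1,U_1$. It is also symmetric under permutations of $\tau,T,U$ [18]. We take all three arguments in $\mathcal F$, with non-negative real parts. When studying the dependence on $U$, we may exchange $\tau$ and $T$ so that

$$a\equiv y/T_2\ge1 . \tag{3.2}$$

Every non-zero $m\in\Gamma_T$ then has $y|m|^2\ge1$.

### Large moduli

We first show that a point with $U_2\ge\frac32$ has larger $\mathrm{Re}\,\Theta$ than $U=\omega$. Let $\Phi(t)=\sum_{m\in\Gamma_T}e^{-\pi t|m|^2}$. By Poisson resummation, a shifted Gaussian sum does not exceed the unshifted one. Separating the term $m=0$ in (3.1), we get

$$\Phi(y/U_2)\,\big[2-\Phi(yU_2)\big]\le\mathrm{Re}\,\Theta\le\Phi(y/U_2)\,\Phi(yU_2). \tag{3.3}$$

Put $\epsilon=\Phi(2y/3)-1$. Summing row by row and using (3.2),

$$1+\epsilon\le\sum_l e^{-2\pi l^2/3}\sum_j e^{-\pi j^2/2}<1.77 .$$

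Also $\Phi(cy)-1\le\epsilon\,e^{-\pi(c-2/3)}$ for $c\ge\frac23$. For $U_2\ge\frac32$ the lower bound in (3.3) is therefore at least $(1+\epsilon)(1-0.073\epsilon)$. At $U=\omega$ the upper bound is at most $(1+0.216\epsilon)(1+0.535\epsilon)$. The difference is at least $\epsilon(0.176-0.189\epsilon)>0$.

The same holds with $T$ and $U$ exchanged. Hence, for fixed $\tau$, the minimum over $(T,U)$ is attained, and every minimizer has $T_2,U_2<\frac32$. From now on we assume $T_2\le\frac32$ as well as (3.2). This assumption survives the exchange of $\tau$ and $T$, which can only lower $T_2$.

### Monotonicity in the real part

We next allow $U$ to leave $\mathcal F$, and show that

$$\partial_{U_1}\mathrm{Re}\,\Theta<0\qquad\text{for }\ 0<U_1<\tfrac12,\quad 0.6\le u\equiv U_2\le1 . \tag{3.4}$$

This will complete the proof. If $U\in\mathcal F$ is a minimizer, so is its image $U'=U/|U|^2$. Since $U_2\le\frac32$, we have $0.6\le U_2'\le1$ and $0\le U_1'\le\frac12$. By (3.4), $U'_1=\frac12$, which forces $U=\omega$. By symmetry $T=\omega$.

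To prove (3.4), write $m=\pm\ell m_0$ with $m_0$ primitive and $\ell\ge1$. Set

$$\mu=|m_0|^2,\qquad b=y\mu/u\ge1/u,\qquad \vartheta_b(z)=\sum_l e^{-\pi b(l+z)^2}.$$

Summing over $n$ along the rows $m_0\wedge n=j$ gives

$$\mathrm{Re}\,\Theta=\Phi(y/u)+2\sum_{m_0}\sum_{\ell\ge1}\sum_{j\in\mathbb Z}e^{-\pi y(u\ell^2\mu+j^2/u\mu)}\cos(2\pi x\ell j)\,\vartheta_b(\ell U_1+jc). \tag{3.5}$$

The sum includes one $m_0$ from each pair $\pm m_0$, and the constant $c$ depends only on $m_0$ and $T$.

We need two bounds on $\vartheta_b$. By the Jacobi product formula, it is a product of positive increasing linear functions of $\cos2\pi z$. So $-\vartheta_b'(z)/\sin2\pi z$ is smallest at $z=\frac12$, as observed in [11]. Keeping the two leading terms of $\vartheta_b''(\frac12)$, we find

$$-\vartheta_b'(U_1)\ge b(\pi b-2)\,e^{-\pi b/4}\sin2\pi U_1 . \tag{3.6}$$

Next, the Fourier series of $\vartheta_b$ and $|\sin N\varphi|\le N|\sin\varphi|$ give, for any $c$,

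$$\big|\partial_{U_1}[\vartheta_b(\ell U_1+c)+\vartheta_b(\ell U_1-c)]\big|\le2\ell^2b\,\sin2\pi U_1 . \tag{3.7}$$

Here we used $2\pi b^{-1/2}\sum_j j^2e^{-\pi j^2/b}=b\sum_l(1-2\pi bl^2)e^{-\pi bl^2}\le b$.

Apply (3.6) to the term $(\ell,j)=(1,0)$ in (3.5), and (3.7) to all the others. The contribution of $m_0$ to $-\partial_{U_1}\mathrm{Re}\,\Theta/(2\sin2\pi U_1)$ is at least

$$b\,e^{-\pi yu\mu-\pi b/4}\Big\{\pi b-2-e^{\pi b/4}\big[J+K(1+J)\big]\Big\}, \tag{3.8}$$

where

$$J=\sum_{j\ne0}e^{-\pi yj^2/u\mu},\qquad K=\sum_{\ell\ge2}\ell^2e^{-\pi bu^2(\ell^2-1)} .$$

Consider first $\mu\le2$. Since $\pi y/u\ge2.72$, $b\ge1/u$ and $u\ge0.6$, we have

$$e^{\pi b/4}J\le2.04\,e^{-2.72(1/\mu-\mu/4)},\qquad J<0.53,\qquad e^{\pi b/4}K<0.052 .$$

For $\mu\le1.55$ the subtracted term in (3.8) is less than $1.10$, while $\pi b-2>1.14$. For $1.55\le\mu\le2$ it is at most $2.12$, while $\pi b-2>2.21$. So all these vectors contribute positively. The shortest one has $\mu=1/T_2\le2/\sqrt3$, and contributes at least

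$$C\,(\pi/u-2.51),\qquad C=\frac au\,e^{-\pi a(u+1/4u)} . \tag{3.9}$$

Now consider $\mu>2$. Write $m_0=(l+hT)/\sqrt{T_2}$ with integers $l,h$, and $\nu=|l+hT|^2=\mu T_2$. The vector $(l,h)=(0,1)$ has $\mu\le\frac53$, so it does not occur. The vector $(-1,1)$ has $\mu\le2T_2$ when $T_2<1$, so if it occurs then $T_2\ge1$ and $\nu>2$. For the rest we use $\nu\ge l^2+h^2$ if $lh\ge0$, and $\nu\ge l^2-|lh|+h^2$ otherwise. The resulting lower bounds on $\nu$ are

$$2,\ 2,\ 3,\ 3,\ 5,\ 5,\ 7,\ 7,\ 7,\ 7,\ 10,\ 10,\ \dots \tag{3.10}$$

For these vectors we drop the positive part of (3.8). The term with $J$, divided by $C$, is

$$\nu\,e^{-\pi a[u(\nu-1)-1/4u]}\sum_{j\ne0}e^{-\pi aT_2^2j^2/u\nu}.$$

It is largest at $a=1$, $T_2^2=\frac34$. Using $\sum_{j\ge1}e^{-\kappa j^2}\le e^{-\kappa}(1+1/3\kappa)$, it is at most

$$g(\nu,u)=2\nu\Big(1+\frac{4u\nu}{9\pi}\Big)\exp\Big[-\pi\Big(u(\nu-1)-\frac1{4u}+\frac3{4u\nu}\Big)\Big]. \tag{3.11}$$

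Differentiating $\log g$ shows that $g$ decreases in both variables for $\nu\ge2$, $u\ge0.6$. Its values are bounded as follows.

| | $\nu=2$ | $\nu=3$ | $\nu=5$ | $\nu=7$ |
|---|---|---|---|---|
| $u=0.6$ | $0.370$ | $0.174$ | $0.013$ | $0.0006$ |
| $u=0.85$ | $0.217$ | $0.040$ | $0.001$ | $0.0001$ |

The vectors with $\nu\ge10$ and all the terms containing $K$ add less than $10^{-3}$. The total negative contribution is thus less than $1.12\,C$ for $u\le0.85$, where (3.9) exceeds $1.18\,C$. For $u\ge0.85$ it is less than $0.52\,C$, while (3.9) exceeds $0.63\,C$. This proves (3.4), and with it (1.5).

The result also applies to the model of [5] on $T^2\times S^1$, since the Narain sum of a circle is positive. For any radius of that circle, $|\alpha|$ is minimized exactly at the hexagonal $T^2$. By (3.4), even a small $B$-field lowers $|\alpha|$ at the self-dual radii.

## 4. Moduli of the three-torus

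We now take a general Narain lattice $\Lambda$ of signature $(3,3)$. Define

$$\langle f\rangle=\int_{\mathcal F}\frac{dx\,dy}{\sqrt y}\,f,\qquad W=y^{-3/2}\,\Theta_1\Sigma_4>0,$$

so that $8\pi\gamma=\langle W\,\mathrm{Re}\,\Theta_\Lambda\rangle$. We also write $p=e^{-\pi y}$ and $y_0=\sqrt3/2$.

The key observation is that $W$ is nearly constant in the region where $\Theta_\Lambda$ depends on the moduli. In Appendix A we show that, on $\mathcal F$,

$$W_-\equiv3.57-0.55\,(y-\tfrac32)_+-3p\ \le\ W\ \le\ 3.672+3p . \tag{4.1}$$

### Constant weight

For a constant weight the minimization follows from known results. Every $\Lambda$ is the exterior square of a lattice $L\subset\mathbb R^4$ of covolume one. The self-dual radii correspond to $\mathbb Z^4$, and the $SU(4)$ point to the rescaled root lattice $D_4$ (see [14]). We denote the Narain sum at the latter point by $\Theta_*$.

The regularized integral of $y^{3/2}\Theta_\Lambda$ over $\mathcal F$ equals $\zeta_L(1)/\pi$, where $\zeta_L(s)=\sum'|v|^{-2s}$ is analytically continued [19]. Both sides behave as $\pi V/3$ at large volume $V$, which fixes the normalization. Hence

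$$\Delta(L)\equiv\langle\mathrm{Re}\,\Theta_\Lambda-\Theta_*\rangle=\int_0^\infty dt\,\Big(\sum_{v\in L}e^{-\pi t|v|^2}-\sum_{v\in D_4}e^{-\pi t|v|^2}\Big). \tag{4.2}$$

Theorem 1.1 of [15], whose proof is computer assisted, states that this integrand is non-negative for every $t>0$ and every $L$ of covolume one. Thus $\Delta\ge0$. The classical formulae for the two zeta functions give

$$\Delta(\mathbb Z^4)=(6\sqrt2-8)\,\frac{\log2}\pi>0.107 . \tag{4.3}$$

### The actual weight

To pass to $W$ we need a few elementary integrals. We have $\langle p^r\rangle=\int dx\,I(\sqrt{1-x^2})$, where $I(y)=r^{-1/2}\mathrm{erfc}\sqrt{\pi ry}$ is convex. The mean of $\sqrt{1-x^2}$ is $\frac{\sqrt3}4+\frac\pi6$. Jensen's inequality bounds $\langle p^r\rangle$ from below, and the chord of $I$ between $y_0$ and $1$ bounds it from above. This gives

$$\begin{gathered}\langle p^{1/2}\rangle>0.1173,\qquad\langle p^{3/2}\rangle<2.32\times10^{-3},\qquad\langle p^2\rangle<4.11\times10^{-4},\\ \langle p^{5/2}\rangle<7.9\times10^{-5},\qquad\langle p^3\rangle<1.6\times10^{-5}.\end{gathered} \tag{4.4}$$

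Replacing $y^{-1/2}$ by $(3/2)^{-1/2}$ also gives $\langle(y-\frac32)_+\,p^{1/2}\rangle<0.0314$.

Let $\lambda=3.36$. These bounds imply $\langle(W_--\lambda)p^{1/2}\rangle>0$. The function $W_--\lambda$ changes sign once as $y$ increases, from positive to negative. Therefore

$$\langle(W-\lambda)\,p^r\rangle>0\qquad\text{for all }r\ge\tfrac12 . \tag{4.5}$$

This controls the vectors with $s=0$, which contribute $p^r$ to $\Theta_\Lambda$.

The vectors with $s\ne0$ have $r\ge2$, and we bound them using modular invariance. The relation $\Theta_\Lambda(iy_0)=y_0^{-3}\Theta_\Lambda(i/y_0)$ reads

$$\sum_{v\ne0}e^{-\pi y_0r}\Big(1-y_0^{-3}e^{-\pi r/2\sqrt3}\Big)=y_0^{-3}-1<0.54 . \tag{4.6}$$

The bracket is at least $1-y_0^{-3}$ for all $r$. It is positive for $r\ge\frac12$, and exceeds $0.7489$ for $r\ge2$. It follows that, on $\mathcal F$,

$$\sum_{s\ne0}p^r\le167\,(1+N)\,p^2,\qquad N=\sum_{0<r<1/2}e^{-\pi y_0r}. \tag{4.7}$$

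At the $SU(4)$ point, $\Theta_*=\frac12\sum_{i=2}^4|\theta_i|^6$. It has $32,60,192,252,\dots$ vectors with $r=\frac32,2,\frac72,4,\dots$, so that

$$|\Theta_*-1|\le32p^{3/2}+65p^2 . \tag{4.8}$$

Suppose first that $\Lambda$ has a non-zero vector with $r<\frac12$. Then $N\ge2e^{-\pi y_0/2}>0.513$. For each such vector,

$$\langle Wp^r\rangle\ge e^{\pi y_0(1/2-r)}\,\lambda\,\langle p^{1/2}\rangle>1.535\,e^{-\pi y_0r}.$$

The other vectors with $s=0$ contribute positively. By (4.1), (4.4) and (4.7),

$$\langle W(\mathrm{Re}\,\Theta_\Lambda-1)\rangle>1.535\,N-0.261\,(1+N)>0.392 .$$

On the other hand, (4.8) gives $\langle W(\Theta_*-1)\rangle<0.382$. So in this case $\gamma>\gamma_{SU(4)}$.

Suppose now that $N=0$. We write

$$8\pi(\gamma-\gamma_{SU(4)})=\lambda\Delta+\langle(W-\lambda)(\mathrm{Re}\,\Theta_\Lambda-1)\rangle-\langle(W-\lambda)(\Theta_*-1)\rangle .$$

By (4.5) we may drop the vectors of $\Lambda$ with $s=0$ from the second term. By (4.7) and (4.8), the remainder is at most $\langle|W-\lambda|(32p^{3/2}+232p^2)\rangle$ in absolute value. From (4.1),

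$$|W-\lambda|\le0.312+3p+0.55\,(y-2)_+ .$$

These three terms contribute less than $0.0530$, $0.0188$ and $0.0001$ respectively. We conclude that

$$\gamma-\gamma_{SU(4)}\ \ge\ 0.133\,\Delta(L)-0.0029 . \tag{4.9}$$

Together with $\Delta\ge0$ and (4.3), the two cases prove both inequalities in (1.6).

### Local minimum

We use the standard symmetry argument [20]. The group $S_4\times S_4$ of left and right Weyl transformations acts on the nine moduli in the absolutely irreducible representation $\mathbf 3\otimes\mathbf 3$. Hence the gradient of $\mathrm{Re}\,\Theta_\Lambda$ vanishes at the $SU(4)$ point, and its Hessian is a multiple of the identity.

Summing the second derivatives along the nine boosts, we find that this multiple has the sign of

$$\sum_v\big[\pi y(r^2-4s^2)-3r\big]\,p^r\cos2\pi sx . \tag{4.10}$$

On $\mathcal F$ we have $\pi y>2.72$. The shell $r=\frac32$ contributes $48(\frac32\pi y-3)p^{3/2}>51p^{3/2}$. The shell $r=2$ has 36 vectors with $s=0$ and 24 with $|s|=1$, and contributes at least $72(2\pi y-5)p^2>0$.

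Each remaining vector contributes at most $r(\pi yr-3)p^r$ in absolute value. Relative to $p^{3/2}$, these terms are largest at $y=y_0$. There the shells $r=\frac72$ and $r=4$ give less than $20$ and $9$, and the rest less than $1$. So (4.10) is positive for every $\tau\in\mathcal F$, and the $SU(4)$ point is a strict local minimum of $\gamma$.

## 5. Discussion

We have determined the full range of $\alpha$ for group manifold backgrounds at the correspondence point. For the model of [5] we have determined the endpoint of that range to within $0.003$.

Formula (2.2) explains the numbers. In the model of [5], eight massless boson-fermion pairs contribute exactly $\frac12$ to $\gamma$. The entire tower of massive strings adds only $0.180$ at the self-dual radii, and $0.165$ at the $SU(4)$ point. The group manifolds have no massless states, and their $\gamma$ comes from the tower alone. The proximity of $-1.68$ to the perturbative exponent $-2$, noted in [5], is thus largely an effect of the massless fields. The subleading term in the entropy can differ between strings and black holes by much more than it does in that example.

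Inequality (1.5) holds for each $\tau$ separately, so it is not restricted to $k=1$. For example, in $SU(2)_{k_1}\times SU(2)_{k_2}\times T^2$ with diagonal modular invariants, the weight multiplying $\mathrm{Re}\,\Theta$ is positive for all levels. The hexagonal point therefore minimizes $|\alpha|$ for all these systems of intersecting fivebranes [10].

Two questions remain. First, we expect the error term in (1.6) to be absent. Removing it by our method would require a quantitative lower bound on $\Delta(L)$ away from $D_4$, and sharper estimates of $W$. Second, we have adopted the relation between the torus amplitude and $\alpha$ from [5,6], and have not derived the interpolation between the two regimes proposed in [5]. A moduli-independent shift in that relation would not affect the location of the minima.

## Appendix A. Comments on the weight function

Here we derive (4.1). Let $z=p^{1/4}<0.5066$, $\xi=\cos2\pi x$, $q=e^{2\pi i\tau}$, and

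$$\vartheta=\sum_{j\in\mathbb Z}(-1)^jz^{j^2}=\frac2{\sqrt y}\sum_{m\ {\rm odd}}e^{-\pi m^2/y}.$$

For $y\le1.6$ we use the second form and $y+1/y\ge2$, and for larger $y$ we use $\vartheta\le1$. This gives

$$128\,p\vartheta\le1.03\ \ \text{on }\mathcal F,\qquad128\,p\vartheta\ge0.89\ \ \text{for }y\le1 . \tag{A.1}$$

Write $\theta_2^2/\eta^6=4F$ and $\theta_{3,4}^2/\eta^6=q^{-1/4}(f_+\pm f_-)$, where

$$F=1+8q+40q^2+\dots,\quad f_+=1+10q+55q^2+\dots,\quad f_-=q^{1/2}(4+24q+116q^2+\dots).$$

We have $yW=\Theta_1\mathcal T$ with $\mathcal T=\Sigma_4/\sqrt y$. Resumming over $m$ in (2.5),

$$\mathcal T=8\vartheta|F|^2+2\big(|f_+|^2+|f_-|^2\big)\sum_{j\in\mathbb Z}p^{j^2}\cos2\pi jx-4\,\mathrm{Re}(f_+\bar f_-)\!\!\sum_{j\in\mathbb Z+\frac12}\!\!p^{j^2}\cos2\pi jx+\mathcal T' .$$

The terms with $|n|\ge2$ give $0\le\mathcal T'\le40p^4$. Expanding, we get

$$\mathcal T=A+p\,b\,\xi+\epsilon,\qquad A=8\vartheta+2-16z^5+32z^8,\qquad b=4-16z+40p+128p\vartheta . \tag{A.2}$$

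The first term omitted from the two sums over $j$ is $2p^3[32\xi+40\xi^2-z(1+\xi)(24+112\xi)]$. It is at most $144p^3$ in absolute value. Setting all cosines to one bounds the later terms by $74p^3$. By (A.1), the terms omitted from $8\vartheta|F|^2$ are below $10p^3$. Including $\mathcal T'$, we obtain $|\epsilon|\le235p^3$.

Next, $\Theta_1=1+4p+4p^2\xi$ up to an error $5p^4$, and $\Theta_1<1.281$. Define

$$P=10-16z+56z^4-80z^5+96z^8-80z^9,\qquad B=(1+4p)\,b+4pA .$$

Since $0\le(1+4p)A-P\le128p^3$, multiplying out gives

$$|yW-P|\le p\,\big(|B|+455p^2\big). \tag{A.3}$$

To bound $B$, note that $4-16z+40z^4$ is convex and exceeds $-1.57$. Also $0<4pA\le0.26+8p$. There are three ranges of $y$.

- For $y\le1$, (A.1) gives $-0.68\le b\le-0.44$ and $4pA\ge0.47$. So $|B|\le0.5$, while $455p^2<1.98$.
- For $1\le y\le\frac53$, we have $-1.57\le b\le1.03$. So $|B|\le1.9$, while $455p^2<0.86$.
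- For $y\ge\frac53$, we have $-1.57\le b\le4$. So $|B|\le4.4$, while $455p^2<0.02$.

In each range $|B|+455p^2\le3y$. Therefore $|W-P/y|\le3p$.

It remains to bound $P$. As a function of $y$ it is concave, since

$$P''=\frac{\pi^2}{16}\,z\,\big[z^3G(z)-16\big],\qquad G=896-2000z+6144z^4-6480z^5 .$$

On $[0,0.51]$ the polynomial $G$ is convex, so it lies below the chord $896-1623z$. The maximum of $z^3(896-1623z)$ is less than $15.91$, which gives $P''<0$.

At $y=1$ we have $P=3.6599$ and $P'=3.6718$. The tangent there gives $P\le3.672\,y$.

At $y=y_0,\ 1.5,\ 2,\ 3,\ 4$, the function $P$ exceeds $3.154,\ 5.361,\ 6.747,\ 8.487,\ 9.308$. The first chord gives $P\ge3.57\,y$ for $y\le1.5$. The next three chords lie above the tangents to the parabola $y[3.57-0.55(y-1.5)]$ at $y=1.5,\ 2.5,\ 3.5$ respectively. For $y\ge4$, $P$ is increasing and the parabola stays below $8.8$. This proves (4.1).

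## Appendix B. Numerical values

At the three rational points considered above, $\Theta^{(d)}=\sum_\mu|\Theta_\mu|^2$. The number of sectors is $\mathcal N=16$ at the self-dual radii, $8$ at the $SU(4)$ point and $3$ at the $SU(3)$ point. Define

$$\theta_2^{6-d}\,\eta^{-6}\,\Theta_\mu=\sum_Mc_\mu(M)\,q^{M^2/4},\qquad\text{so that}\qquad n(M)=\tfrac12\sum_\mu c_\mu(M)^2 .$$

The levels with $M^2\le8$ are as follows.

- Self-dual radii: for $M^2=0,1,\dots,8$, $\ n=8,\ 128,\ 768,\ 2048,\ 4096,\ 25088,\ 110592,\ 204800,\ 262144$.
- $SU(4)$: for $M^2=0,1,\frac32,2,\frac52,3,4,5,\frac{11}2,6,\frac{13}2,7,8$, $\ n=8,\ 32,\ 256,\ 288,\ 1024,\ 1152,\ 3872,\ 12800,\ 43264,\ 36992,\ 123904,\ 100352,\ 264992$.
- $SU(3)$: for $M^2=1,\frac73,5,\frac{19}3$, $\ n=128,\ 2304,\ 32768,\ 278784$.

At higher levels the Hardy–Ramanujan formula gives $c_\mu\simeq2\pi I_1(\pi M)/(M\sqrt{\mathcal N})$, with exponentially small relative corrections. Each sector has levels spaced by $4$ in $M^2$, and each level contributes to (2.2) the amount

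$$\frac{M^{-5/2}}{2\pi\mathcal N}\Big(1-\frac9{16\pi M}-\frac{135}{512\pi^2M^2}+\dots\Big). \tag{B.1}$$

Summing this tail with the Euler–Maclaurin formula gives the following values.

| | $M^2\le8$ | tail | $\alpha$ |
|---|---|---|---|
| self-dual radii | $0.5881$ | $0.0918$ | $-1.680$ |
| $SU(4)$ | $0.5728$ | $0.0918$ | $-1.665$ |
| $SU(3)$ | $0.0883$ | $0.0927$ | $-1.181$ |

The first line reproduces the value found in [5]. These decimals rely on the asymptotic form (B.1), and we do not attach rigorous error bars to them. The inequalities of Sections 3 and 4 do not depend on them.
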